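\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\title{Classification of semi-classical twists\\ admitting quantum analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\begin{document}
\maketitle

\begin{abstract}
For every complex simple Lie algebra $\g$ we classify the twists of $U_q(\g)[[t]]$ that have no pole at $q=1$, together with their specializations. Up to gauge equivalence, each of them is the coboundary of a product of singular $q$-exponentials taken over a nested orthogonal set of roots, and this normal form is unique. In particular, the extended Jordanian twist has a quantum analogue in all types, the exceptional ones included. We also find all twists of $U_h(\g)[[t]]$, where noncoboundary Cartan factors occur.
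\end{abstract}
\hspace{0.9cm}{\it Keywords:} Hopf algebras, quantum groups, Jordanian twists

\section{Introduction}

A Hopf algebra $H$ can be deformed by keeping its product and conjugating its coproduct by a twist. Here a twist of $H[[t]]$ means a series $\F\in 1\otimes1+t(H\otimes H)[[t]]$ such that
\[
\F^{12}(\Delta\otimes\id)(\F)=\F^{23}(\id\otimes\Delta)(\F),\qquad
(\varepsilon\otimes\id)(\F)=(\id\otimes\varepsilon)(\F)=1 .
\]
For $V\in1+tH[[t]]$ we write
\[
V*\F=(V\otimes V)\F\Delta(V^{-1}),\qquad \J(V)=V*(1\otimes1).
\]
If $\varepsilon(V)=1$, then $V*\F$ is a twist \emph{gauge equivalent} to $\F$, and $\J(V)$ is a \emph{coboundary} twist. As in \cite{Sa1}, twists of $U(\g)[[t]]$ are called semi-classical and twists of $U_q(\g)[[t]]$ are called quantum. A quantum twist with no pole at $q=1$ specializes to a semi-classical twist, and is called a \emph{quantum analogue} of the latter.

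The problem of finding quantum analogues was studied by Samsonov \cite{Sa1}. It was known that Jordanian $r$-matrices are limits of conjugates of the standard one \cite{GG}. Quantum versions of this contraction had been given for $\mathfrak{sl}_N$ in \cite{ACC,KLM}, where \cite{ACC} uses a $q$-exponential of the highest root vector. Samsonov considered the elements
\begin{equation}\label{Wb}
W_\beta(x)=\exp_{q_\beta}\Bigl(\frac{x\,e_\beta}{1-q_\beta}\Bigr),\qquad q_\beta=q^{(\beta,\beta)} .
\end{equation}
He proved that if $\g$ is nonexceptional and $\beta$ is the highest root, then $\J(W_\beta(t))$ is a quantum analogue of an extended Jordanian twist \cite{GZ,KLM}. His proof needs a special normal ordering, which he constructs type by type. Other examples, based on a modified coproduct or on quantum affine algebras, appear in \cite{Sa1,Sa2}. On the semi-classical side, Jordanian twists can be composed into chains \cite{KLO,To}.

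We solve the problem completely for the standard Hopf algebra $U_q(\g)$. Call a root \emph{quantum} if no simple root in its support is longer than it. Call a set $\Sigma$ of quantum roots, of either sign, \emph{admissible} if for any two of its elements, one is orthogonal to all simple roots in the support of the other. Our main result, Theorem \ref{main}, says that a semi-classical twist has a quantum analogue if and only if it is gauge equivalent to the specialization of
\[
\J\Bigl(\prod_{\beta\in\Sigma}W_\beta(a_\beta t^{n_\beta})\Bigr),\qquad
\Sigma\text{ admissible},\quad a_\beta\in\C^\times,\quad n_\beta\ge1,
\]
where roots with larger support stand on the left. The data $(\Sigma,a_\beta,n_\beta)$ are uniquely determined. No restriction on $\g$ or on the normal ordering is needed. Already the case where $\Sigma$ consists of the highest root extends Samsonov's result to $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$. The twisted coproducts used in \cite{Sa1} for the Connes--Moscovici twist are not treated here.

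After fixing notation in Section 2, we construct the twists in Section 3. We keep the dilogarithmic form of the $q$-exponential used in \cite{Sa1}, but replace its $q$-commutation relations by a weight estimate in the De Concini--Procesi form. Section 4 computes the obstructions. They involve the bivectors $[E_\alpha,[E_\beta,r]]$, whose vanishing for a long root $\alpha=\beta$ was observed by Zambon \cite{Za}. Section 5 proves the classification, and Section 6 treats the $h$-adic algebra.

\section{Preliminaries}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, roots $\Phi$, simple roots $\alpha_i$ and root lattice $Q$. The invariant form is normalized so that short roots have square length $2$, and $H_\lambda\in\h$ is dual to $\lambda\in\h^*$. For a root $\beta$, $\supp\beta$ is the set of $i$ such that $\alpha_i$ occurs in $\beta$.

We use the conventions of \cite{Sa1}. The $\C(q)$-algebra $U=U_q(\g)$ has generators $e_i,f_i,k_i^{\pm1}$. The $k_i$ commute, the $q$-Serre relations hold, and
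\[
k_ie_jk_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j,\quad
k_if_jk_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j,\quad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},
\]
\[
\Delta(k_i)=k_i\otimes k_i,\quad
\Delta(e_i)=k_i^{-1}\otimes e_i+e_i\otimes1,\quad
\Delta(f_i)=f_i\otimes k_i+1\otimes f_i .
\]
The group-like elements are $k_\lambda$, $\lambda\in Q$, and $U^+$, $U^-$ are generated by the $e_i$ and the $f_i$ respectively.

Put $\hbar=q-1$ and $\A=\C[q]_{(q-1)}$. Let $\hat U$ be the $\A$-subalgebra generated by $e_i,f_i,k_i^{-1},(k_i-1)/\hbar$. It is free over $\A$, it has a triangular decomposition, and $\hat U/\hbar\hat U=U(\g)$. A bar denotes specialization at $q=1$. For a set $I$ of indices, $U_I$ and $\hat U_I=\hat U\cap U_I$ are the subalgebras generated by the generators with indices in $I$.

Let $\U^{(n)}$ be the $\hbar$-adic completion of $\hat U^{\otimes n}$. Thus $\U=\U^{(1)}$ is $U_h(\g)$ with $q=e^h$. It contains $\h$ as a space of primitive elements, and $k_\lambda=q^{H_\lambda}$. We regard $U^{\otimes n}$ as a subalgebra of $\U^{(n)}[\hbar^{-1}]$. An element is \emph{nonsingular} if it lies in $\U^{(n)}$; for elements of $U^{\otimes n}$ this means lying in $\hat U^{\otimes n}$. A series is nonsingular if its coefficients are.

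\begin{theorem}[{\cite[\S12]{DP}}; see also \cite{Ga}]\label{DP}
Let $\dot e_\gamma\in\hat U$, $\gamma\in\Phi$, be Lusztig's root vectors for some normal ordering. The ordered monomials
\[
\prod_{\gamma<0}(\hbar\dot e_\gamma)^{m_\gamma}\cdot k_\lambda\cdot\prod_{\gamma>0}(\hbar\dot e_\gamma)^{m_\gamma}
\]
form a basis of $U$. Their $\A$-span $P$ is a Hopf subalgebra over $\A$ that does not depend on the ordering, and $P/\hbar P$ is commutative.
\end{theorem}

The monomials that involve only roots and $\lambda$ supported in $I$ form a basis of $P\cap U_I$. Such a monomial with $m$ root factors lies in $\hbar^m\hat U_I$.

For each $\beta\in\Phi$ fix any $e_\beta\in U^\pm\cap\hbar^{-1}P$ of weight $\beta$ whose specialization $E_\beta\in\g_\beta$ is nonzero. The Cartan--Weyl generators for any normal ordering will do. The $q$-exponential $\exp_q(z)=\sum_n z^n/(n)_q!$, where $(n)_q=(1-q^n)/(1-q)$, satisfies \cite{FK}
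\begin{gather}
\exp_q\Bigl(\frac z{1-q}\Bigr)=\exp\sum_{n\ge1}\frac{z^n}{n(1-q^n)},\label{dilog}\\
\exp_q(X+Y)=\exp_q(Y)\exp_q(X)\quad\text{if }XY=qYX.\label{add}
\end{gather}

Write $dw=w\otimes1+1\otimes w-\Delta(w)$ and $\Alt z=z-z_{21}$. Call $z$ a \emph{cocycle} if
\begin{equation}\label{cocycle}
z\otimes1+(\Delta\otimes\id)z=1\otimes z+(\id\otimes\Delta)z .
\end{equation}
If two twists agree modulo $t^n$, their coefficients at $t^n$ differ by a cocycle. Adding $t^nw$ to $V$ adds $t^ndw$ to $V*\F$ modulo $t^{n+1}$. In $U(\g)$, antisymmetrization kills coboundaries and identifies the cohomology of this complex with $\Lambda\g$ \cite[Proposition 2.2]{Dr}.

The specialization of $\hbar^{-1}\Alt\Delta$ is the standard cobracket
\[
\delta(y)=[y,r],\qquad r=\sum_{\gamma>0}E_\gamma\wedge F_\gamma .
\]
Here $a\wedge b=a\otimes b-b\otimes a$, and $F_\gamma\in\g_{-\gamma}$ satisfies $(E_\gamma,F_\gamma)=1$. We identify $a\otimes b$ with the operator $v\mapsto(b,v)a$ on $\g$. Then $r$ becomes the operator $R$ that acts on the weight space $\g_\gamma$ by the sign $\epsilon_\gamma$ of $\gamma$, with $\epsilon_0=0$. Also $\delta(y)=[\ad y,R]$. In particular
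\begin{equation}\label{delta}
\delta(\h)=0,\qquad \delta(E_\beta)=\epsilon_\beta E_\beta\wedge H_\beta+(\text{wedges of two root vectors}).
\end{equation}
Put $u_\beta=e_\beta/(1-q_\beta)$ and $j_\beta=du_\beta$. Since $E_\beta$ is primitive, $j_\beta$ is nonsingular, and
\begin{equation}\label{first}
\overline{\hbar u_\beta}=-\frac{E_\beta}{(\beta,\beta)},\qquad
\Alt\overline{j_\beta}=\frac{\delta(E_\beta)}{(\beta,\beta)} .
\end{equation}

\section{Quantum Jordanian twists and their chains}

The quantum roots of the Introduction are the long roots, together with the short roots supported on short simple roots. The name comes from the quantum Bruhat graph, where the same roots occur \cite[Lemma 7.2]{BMO}. Roots $\alpha,\beta$ are \emph{strongly orthogonal} if $\alpha\pm\beta\notin\Phi\cup\{0\}$.

\begin{definition}
Write $\beta\rhd\alpha$ if $\beta$ is strongly orthogonal to $\alpha_j$ for every $j\in\supp\alpha$. A pair $\{\alpha,\beta\}$ of distinct roots is \emph{compatible} if $\beta\rhd\alpha$ or $\alpha\rhd\beta$. The pair $\{\beta,\beta\}$ is compatible if $\beta$ is quantum. A set $\Sigma\subset\Phi$ is \emph{admissible} if $\{\alpha,\beta\}$ is compatible for all $\alpha,\beta\in\Sigma$.
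\end{definition}

This agrees with the definition in the Introduction. Indeed, let $\beta$ be quantum and $(\beta,\alpha_j)=0$. Then $\beta\pm\alpha_j$ is too long to be a root if $j\in\supp\beta$, and it has disconnected support otherwise.

If $\beta\rhd\alpha$, then $E_\beta$ commutes with the semisimple subalgebra attached to $\supp\alpha$. So distinct compatible roots are strongly orthogonal. Moreover,
\begin{equation}\label{order}
\alpha\ne\beta\text{ compatible and }\#\supp\alpha\le\#\supp\beta\quad\Longrightarrow\quad\beta\rhd\alpha .
\end{equation}
To see this, suppose $\alpha\rhd\beta$. No vertex of $\supp\beta\setminus\supp\alpha$ is adjacent to $\supp\alpha$. Since $\supp\beta$ is connected, either it is a proper subset of $\supp\alpha$, which is excluded, or the two supports are orthogonal.

\begin{proposition}\label{one}
Let $\beta$ be a quantum root and $I=\supp\beta$.
\begin{enumerate}
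\item[(a)] $\J(W_\beta(x))\in(\hat U_I\otimes\hat U_I)[[x]]$.
\item[(b)] If $(\beta,\alpha_j)=0$ for all $j\in K$, then $W_\beta(x)\hat U_KW_\beta(x)^{-1}\subset\hat U_{I\cup K}[[x]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\beta>0$. For $\beta<0$ the same proof applies to $\Delta^{op}$ and the negative Borel part. Write
\[
\Delta(e_\beta)=X+Y+Z,\qquad X=e_\beta\otimes1,\quad Y=k_\beta^{-1}\otimes e_\beta,
\]
where $Z$ is a sum of terms of biweight $(\beta-\nu,\nu)$ with $0<\nu<\beta$. Put $\mathsf e(z)=\exp_{q_\beta}(xz/(1-q_\beta))$. As $XY=q_\beta YX$, formula \eqref{add} gives
\[
\J(W_\beta(x))=\bigl[\mathsf e(1\otimes e_\beta)\,\mathsf e(Y)^{-1}\bigr]\cdot\bigl[\mathsf e(X+Y)\,\mathsf e(X+Y+Z)^{-1}\bigr].
\]
By \eqref{dilog} the first bracket equals
\[
\exp\sum_{n\ge1}\frac{x^n}{n}\,\frac{1-k_\beta^{-n}}{1-q_\beta^n}\otimes e_\beta^n ,
\]
which has coefficients in $\hat U_I\otimes\hat U_I$.

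For the second bracket, let $B\subset P\cap U_I$ be the subalgebra spanned by the monomials without negative root factors. Let $B_n$ be the part of $B\otimes B$ of total weight $n\beta$. The commutative algebra $(B\otimes B)/\hbar(B\otimes B)$ has the Poisson bracket induced by $\hbar^{-1}[\ ,\ ]$. Let $\mathfrak j$ be its ideal generated by the classes of $\hbar\dot e_\gamma\otimes1$ and $1\otimes\hbar\dot e_\gamma$ with $\gamma\ne\beta$. Let $M_n\subset B_n$ consist of the elements whose class lies in $\mathfrak j$.

All roots supported in $I$ have length at most $|\beta|$. Hence a monomial of weight $n\beta$ has at least $n$ root factors, and at least $n+1$ if one of its roots differs from $\beta$. Therefore
\[
M_n\subset\hbar^{n+1}\,\hat U_I\otimes\hat U_I .
\]
A monomial of weight $n\beta$ cannot have exactly one root factor different from $\beta$. So the image of $M_n$ lies in $\mathfrak j^2$, and the Leibniz rule gives $\hbar^{-1}[B_m,M_n]\subset M_{m+n}$. It follows that
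\[
\mathcal M=\prod_{n\ge1}x^n\hbar^{-n-1}M_n\quad\text{is an ideal of the Lie algebra}\quad
\mathcal L=\prod_{n\ge1}x^n\hbar^{-n-1}B_n ,
\]
and that $\mathcal M\subset(\hat U_I\otimes\hat U_I)[[x]]$.

By Theorem \ref{DP}, $\hbar X$, $\hbar Y$ and $\hbar Z$ lie in $B_1$. The biweights of $Z$ force $\hbar Z\in M_1$. By \eqref{dilog}, the logarithms of $\mathsf e(X+Y)$ and $\mathsf e(X+Y+Z)$ lie in $\mathcal L$ and are congruent modulo $\mathcal M$. The Campbell--Hausdorff formula now shows that the second bracket lies in $\exp\mathcal M$.

(b) It suffices to conjugate the generators. For $j\in K$, $k_j$ commutes with $e_\beta$. If $j\notin I$, then $\alpha_j$ is orthogonal to every $\alpha_i$ with $i\in I$, so $e_j$ and $f_j$ also commute with $e_\beta$.

Let $j\in I\cap K$. By \eqref{dilog} and the inclusion $[P,P]\subset\hbar P$, the coefficient of $x^n$ in $W_\beta e_jW_\beta^{-1}$ is $\hbar^{-n-1}p$, where $p\in P\cap U_I$ has weight $n\beta+\alpha_j$. This weight has length greater than $n|\beta|$. So every monomial of $p$ has at least $n+1$ root factors, and $p\in\hbar^{n+1}\hat U_I$. The same holds for $f_j$, with the weight $n\beta-\alpha_j$.
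\end{proof}

Order $\Phi$ so that $\#\supp\beta$ does not increase. For a family of indeterminates $x=(x_\beta)_{\beta\in\Phi}$ put
\[
W(x)=\prod_{\beta\in\Phi}W_\beta(x_\beta),\qquad
\xi_\beta=x_\beta\frac{\partial W}{\partial x_\beta}W^{-1}.
\]
The series $\xi_\beta$ are used only in Section 6. Let $\mathcal I$ be the ideal generated by the products $x_\alpha x_\beta$ over all incompatible pairs. It includes the squares $x_\beta^2$ for nonquantum $\beta$.

\begin{proposition}\label{chain}
Every monomial outside $\mathcal I$ has a nonsingular coefficient in $\J(W(x))$ and in each $\hbar\xi_\beta$.
\end{proposition}

\begin{proof}
Let $\beta_1,\dots,\beta_m$ be the roots occurring in the monomial, listed in our order. By \eqref{order}, $\beta_a\rhd\beta_b$ for $a<b$. We may set the other variables to zero and work modulo $x_{\beta_a}^2$ for each nonquantum $\beta_a$. Put $W_a=W_{\beta_a}(x_{\beta_a})$ and $I_a=\bigcup_{b\ge a}\supp\beta_b$.

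The series $\J(W_a)$ has coefficients in $\hat U_{I_a}^{\otimes2}$, and conjugation by $W_a$ sends $\hat U_{I_{a+1}}$ to series with coefficients in $\hat U_{I_a}$. For quantum $\beta_a$ this is Proposition \ref{one}. Otherwise $W_a=1+x_{\beta_a}u_{\beta_a}$. Then it holds because $j_{\beta_a}$ is nonsingular and $e_{\beta_a}$ commutes with $\hat U_{I_{a+1}}$ modulo $\hbar$.

The claim for $\J$ now follows by descending induction from
\begin{equation}\label{product}
\J(W_aW')=(W_a\otimes W_a)\,\J(W')\,(W_a\otimes W_a)^{-1}\J(W_a).
\end{equation}
Finally, $\hbar\xi_{\beta_a}$ is the conjugate by $W_1\cdots W_{a-1}$ of $\sum_{n\ge1}\hbar x_{\beta_a}^ne_{\beta_a}^n/(1-q_{\beta_a}^n)$. The latter series has coefficients in $\hat U_{I_a}$, which proves the second claim.
\end{proof}

Thus, if only the variables of an admissible set $\Sigma$ are nonzero, $\J(W(x))$ specializes to a semi-classical twist $F$. By \eqref{first},
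\[
F_{21}F^{-1}=1\otimes1+\sum_{\beta\in\Sigma}x_\beta r_\beta+\cdots,\qquad
r_\beta=-\frac{\delta(E_\beta)}{(\beta,\beta)} .
\]

\begin{example}
For a positive quantum root $\beta$, the formula $\delta(y)=[\ad y,R]$ gives the extended Jordanian $r$-matrix
\[
(\beta,\beta)\,r_\beta=H_\beta\wedge E_\beta+2\sum(E_\beta,[F_{\gamma'},F_\gamma])\,E_\gamma\wedge E_{\gamma'} .
\]
The sum runs over unordered pairs of positive roots with $\gamma+\gamma'=\beta$. The specialization of $\J(W_\beta(t))$ is gauge equivalent to the twist of \cite{KLM} with this $r$-matrix. Indeed, both twists lie in the subalgebra attached to $\supp\beta$, and their coefficients at $t^n$ have weight $n\beta$. For $n\ge2$ that subalgebra has no bivectors of weight $n\beta$. So the difference can be removed order by order, using gauge transformations with the same homogeneity.
\end{example}

\begin{example}
Take the highest root, then the highest roots of the components of the root system orthogonal to it, and so on. The resulting set, Kostant's cascade, is admissible. Formula \eqref{product} then has the recursive shape of the chains of \cite{KLO,To}. For $E_8$ it gives a nonsingular twist with eight parameters.
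\end{example}

\section{Obstructions to specialization}

Put
\[
\Z=\delta(\g)\oplus\Lambda^2\h,\qquad \theta_{\alpha\beta}=[E_\alpha,\delta(E_\beta)]\in\Lambda^2\g .
\]
The space $\Z$ is graded by weights. Its component of weight $\mu$ is $\Lambda^2\h$ for $\mu=0$, is $\C\delta(E_\mu)$ for $\mu\in\Phi$, and is zero otherwise.

\begin{proposition}\label{pair}
If $\{\alpha,\beta\}$ is incompatible, then $\theta_{\alpha\beta}\notin\Z$.
\end{proposition}

\begin{proof}
Put $\mu=\alpha+\beta$, $A=\ad E_\alpha$ and $B=\ad E_\beta$. As an operator,
\[
\theta=\theta_{\alpha\beta}=ABR-ARB-BRA+RBA .
\]

Suppose $\mu\in\Phi$. For $H\in\h$ we find
\[
\theta H=\bigl(\epsilon_\beta\beta+(\epsilon_\mu-\epsilon_\alpha)\alpha\bigr)(H)\,[E_\alpha,E_\beta],\qquad
\delta(E_\mu)H=\epsilon_\mu\mu(H)E_\mu .
\]
The first functional has one odd and one even coefficient, so it is not a multiple of $\alpha+\beta$. Hence $\theta\notin\Z$.

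Suppose $\mu=0$. Then $\theta E_\alpha=\epsilon_\alpha ABE_\alpha\ne0$, whereas $\Lambda^2\h$ kills $E_\alpha$. Again $\theta\notin\Z$.

Now let $\mu\notin\Phi\cup\{0\}$ and assume $\theta=0$. We must show that the pair is compatible. Here $AB=BA$, so the assumption says that
\begin{equation}\label{signs}
\epsilon_\gamma-\epsilon_{\gamma+\alpha}-\epsilon_{\gamma+\beta}+\epsilon_{\gamma+\alpha+\beta}=0\qquad\text{whenever }AB\g_\gamma\ne0 .
\end{equation}

First let $\alpha=\beta$, and suppose that $\beta$ is not quantum. A reduced decomposition of the reflection $s_\beta$ contains every $s_j$ with $j\in\supp\beta$. So $s_\beta$ changes the sign of some root $\gamma$ longer than $\beta$. The $\beta$-string from $\gamma$ to $s_\beta\gamma$ has at least three roots. Some three consecutive ones therefore do not all have the same sign, contrary to \eqref{signs}.

Next let $\alpha\ne\beta$. If $(\alpha,\beta)\ne0$, then $AB\g_{-\beta}\ne0$, and the left side of \eqref{signs} for $\gamma=-\beta$ is odd. So $\alpha$ and $\beta$ are orthogonal, and hence strongly orthogonal. Call $\{\gamma,\gamma+\alpha,\gamma+\beta,\gamma+\alpha+\beta\}$ a \emph{square} if all four elements are roots. By \eqref{signs},
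\begin{quote}
$(*)$\quad no square has one root of one sign and three roots of the other.
\end{quote}
This property is symmetric in $\alpha,\beta$ and is unchanged when either is replaced by its negative. So we may assume $\alpha,\beta>0$ and $\hgt\alpha\le\hgt\beta$. We deduce $\beta\rhd\alpha$ from $(*)$ and strong orthogonality, by induction on $\hgt\alpha$.

If $\alpha$ is simple, there is nothing to prove. Otherwise choose $i$ with $(\alpha_i,\alpha)>0$. Then $\alpha_i-\alpha$ is a negative root and $\alpha_i\ne\beta$. If $\alpha_i-\beta$ were a root, so would be $\alpha_i-\beta-\alpha$, and $\alpha_i$ would be the only positive root of a square. If $\alpha_i+\beta$ were a root, then $\alpha_i+\beta-\alpha$ would be a root of positive height, and $\alpha_i-\alpha$ would be the only negative root of a square. Hence $\alpha_i$ is strongly orthogonal to $\beta$, and no square contains $\pm\alpha_i$.

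Therefore $s_i$ carries the squares for $(\alpha,\beta)$ onto those for $(s_i\alpha,\beta)$ and preserves their signs. By induction $\beta\rhd s_i\alpha$. Since $\supp\alpha=\supp(s_i\alpha)\cup\{i\}$, we get $\beta\rhd\alpha$.
\end{proof}

The next step is to rule out cancellation between different pairs. From now on we also substitute series $x_\beta\in t\C[[t]]$ for the indeterminates, and $\ord$ denotes the order in $t$.

\begin{proposition}\label{cancel}
Suppose $\ord(x_\alpha x_\beta)\ge n$ for all incompatible pairs, and call an incompatible pair \emph{active} if equality holds. If active pairs exist, then a sum $\sum b_{\alpha\beta}\theta_{\alpha\beta}$ over all active pairs, with all $b_{\alpha\beta}\ne0$, does not lie in $\Z$.
\end{proposition}

\begin{proof}
Choose an active pair $\{\alpha,\beta\}$ for which $\mu=\alpha+\beta$ has the greatest length.

Let $\mu\ne0$, and suppose that another active pair $\{\alpha',\beta'\}$ has the same sum. The two pairs are disjoint. Since $(\alpha+\beta,\alpha'+\beta')>0$, we may label them so that $(\alpha,\alpha')>0$. Then $\alpha-\alpha'=\beta'-\beta$ is a root, so $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ are both incompatible. Their orders add up to $2n$, so both are active. Their sums are $\mu\pm(\alpha'-\beta)$, and one of these is longer than $\mu$. This is a contradiction. Thus the component of weight $\mu$ consists of a single term, and Proposition \ref{pair} applies.

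Let $\mu=0$. Then every active pair has the form $\{\gamma,-\gamma\}$. If $\gamma\ne\pm\alpha$, the pair $\{\alpha,\gamma\}$ is compatible. Otherwise $\{\alpha,\gamma\}$ and $\{-\alpha,-\gamma\}$ would both be active, with nonzero sums. So $E_{\pm\gamma}$ commute with $E_\alpha$, and the term of $\{\gamma,-\gamma\}$ kills $E_\alpha$. The term of $\{\alpha,-\alpha\}$ does not, so the sum is not in $\Lambda^2\h$.
\end{proof}

\section{Classification of quantum and semi-classical twists}

\begin{proposition}\label{rigid}
Every twist of $U[[t]]$ is a coboundary.
\end{proposition}

\begin{proof}
By induction on the order in $t$, it suffices to show that every cocycle $z\in U\otimes U$ has the form $dw$.

For $\lambda\le\lambda'$ in $Q$, let $U_{\lambda,\lambda'}$ be spanned by the products
\[
(f_{i_1}k_{i_1}^{-1})\cdots(f_{i_a}k_{i_a}^{-1})\,e_{l_1}\cdots e_{l_b}\,k_{\lambda'},\qquad
\textstyle\sum_s\alpha_{i_s}+\sum_s\alpha_{l_s}=\lambda'-\lambda .
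\]
Both $y=e_i$ and $y=f_ik_i^{-1}$ satisfy $\Delta(y)=k_i^{-1}\otimes y+y\otimes1$. Hence
\[
U=\bigoplus U_{\lambda,\lambda'},\qquad
\Delta(U_{\lambda,\lambda'})\subset\bigoplus_\nu U_{\lambda,\nu}\otimes U_{\nu,\lambda'},\qquad
U_{\nu,\nu}=\C(q)k_\nu .
\]
Let $\varepsilon_\nu$ be the functional equal to $1$ on $k_\nu$ and to $0$ on the other summands. Then $\pi'_\nu=(\varepsilon_\nu\otimes\id)\Delta$ and $\pi''_\nu=(\id\otimes\varepsilon_\nu)\Delta$ are the projections onto the summands with first, respectively second, index $\nu$. Put $U'=\bigoplus_{\lambda>0}U_{0,\lambda}$ and $U''=\bigoplus_{\lambda<0}U_{\lambda,0}$.

Apply $\varepsilon_0$ to the third factor of \eqref{cocycle}. With $w=(\id\otimes\varepsilon_0)z$ this gives
\[
z-dw=(\id\otimes\pi''_0)z-w\otimes1\in U\otimes U''.
\]
So we may assume $z\in U\otimes U''$. Now apply $\varepsilon_0$ to the first factor. With $w=(\varepsilon_0\otimes\id)z$ this gives
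\[
z-dw=(\pi'_0\otimes\id)z-1\otimes w\in U'\otimes U''.
\]
So we may assume $z\in U'\otimes U''$. Applying $\varepsilon_\nu$ to the middle factor now gives $(\pi''_\nu\otimes\id)z=(\id\otimes\pi'_\nu)z$. The left side vanishes unless $\nu>0$, and the right side vanishes unless $\nu<0$. Hence $z=0$.
\end{proof}

\begin{proposition}\label{tangent}
Let $w\in\U[\hbar^{-1}]$, and suppose that $dw$ is nonsingular. Then
\[
w\in\U+\sum_{\beta\in\Phi}\C u_\beta+\h((\hbar)).
\]
In particular $\Alt\overline{dw}\in\delta(\g)$.
\end{proposition}

\begin{proof}
Write $w=\hbar^{-m}a$ with $a\in\U$ and $m\ge1$. Then $\bar a$ is primitive, so $\bar a\in\g$. After subtracting an element of $\hbar^{-m}\h$ from $w$, we have $a=\sum b_\beta\hbar u_\beta+\hbar a'$ with $b_\beta\in\C$ and $a'\in\U$. If $m=1$ we are done. If $m\ge2$, then $\sum b_\beta\overline{j_\beta}+d\overline{a'}=0$. Applying $\Alt$ and using \eqref{first} and \eqref{delta}, we see that all $b_\beta$ vanish. So $m$ can be lowered. The last assertion follows from \eqref{first}.
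\end{proof}

For a family $x$ of series in $t\C[[t]]$, put $\Sigma(x)=\{\beta:x_\beta\ne0\}$. Call $x$ \emph{reduced} if $\Sigma(x)$ is admissible and each nonzero $x_\beta$ is a monomial $a_\beta t^{n_\beta}$.

\begin{theorem}\label{main}
Let $\g$ be any complex simple Lie algebra.
\begin{enumerate}
\item[(i)] $\J(W(x))$ is nonsingular if and only if $\Sigma(x)$ is admissible.
\item[(ii)] Every nonsingular twist of $U_q(\g)[[t]]$ is gauge equivalent in $\U[[t]]$ to $\J(W(x))$ for some reduced $x$.
\item[(iii)] For different reduced $x$, the twists $\overline{\J(W(x))}$ are not gauge equivalent.
\end{enumerate}
Consequently, a semi-classical twist has a quantum analogue if and only if it is gauge equivalent to $\overline{\J(W(x))}$ for a reduced $x$. This $x$ is unique, and the analogue is unique up to gauge equivalence in $\U[[t]]$.
\end{theorem}

\begin{proof}
We first compute the quadratic terms of $\J(W(x))$ as a series in the indeterminates. Put $\tilde u_\alpha=u_\alpha\otimes1+1\otimes u_\alpha$. By \eqref{product} and \eqref{dilog}, the coefficient of $x_\alpha x_\beta$ is
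\[
\begin{array}{ll}
[\tilde u_\alpha,j_\beta]+j_\beta j_\alpha&\text{if $\alpha$ precedes $\beta$},\\[1ex]
\frac12[\tilde u_\beta,j_\beta]+\frac12j_\beta^2+d\bigl(e_\beta^2/2(1-q_\beta^2)\bigr)&\text{if }\alpha=\beta .
\end{array}
\]
Up to an element of $dU$, it therefore equals $\hbar^{-1}p_{\alpha\beta}$ with $p_{\alpha\beta}$ nonsingular. By \eqref{first}, $\Alt\overline{p_{\alpha\beta}}$ is a nonzero multiple of $\theta_{\alpha\beta}$.

Now substitute series, and suppose that
\begin{equation}\label{hyp}
x_\alpha x_\beta\equiv0\pmod{t^n}\quad\text{for all incompatible pairs.}
\end{equation}
Monomials in $\mathcal I$ of degree at least three then have order greater than $n$. By Proposition \ref{chain}, $\J(W(x))$ is nonsingular modulo $t^n$. Its coefficient at $t^n$, modulo nonsingular elements and $dU$, is
\begin{equation}\label{polar}
\hbar^{-1}p,\qquad p=\sum_{\text{active}}b_{\alpha\beta}\,p_{\alpha\beta},
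\end{equation}
where $b_{\alpha\beta}\ne0$ is the leading coefficient of $x_\alpha x_\beta$. If there are no active pairs, this coefficient is itself nonsingular.

\smallskip\noindent
\emph{Claim.} Assume \eqref{hyp}. If $\J(W(x)+t^nw)$ is nonsingular modulo $t^{n+1}$ for some $w\in\U[\hbar^{-1}]$, then there are no active pairs and $dw$ is nonsingular.

\smallskip
Indeed, by \eqref{polar}, $dw'+\hbar^{-1}p$ is nonsingular for some $w'\in\U[\hbar^{-1}]$. Then $d(\hbar w')$ is nonsingular and specializes to $-\bar p$. So $\Alt\bar p\in\delta(\g)$ by Proposition \ref{tangent}. By Proposition \ref{cancel} there are no active pairs, and the Claim follows.

(i) Sufficiency is Proposition \ref{chain}. For necessity, apply the Claim with $w=0$, taking for $n$ the least order of $x_\alpha x_\beta$ over incompatible pairs.

(ii) By Proposition \ref{rigid} the twist equals $\J(V)$. For each $n\ge1$ we construct a family $x$ satisfying \eqref{hyp}, an element $g\in1+t\U[[t]]$, and a group-like element $\tau\in\exp\bigl(t\,\h((\hbar))[[t]]\bigr)$, such that
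\[
V\equiv g\,W(x)\,\tau\pmod{t^n}.
\]
For $n=1$ take $x=0$ and $g=\tau=1$. Given these data for $n$, write $g^{-1}V\tau^{-1}\equiv W(x)+t^nw$ modulo $t^{n+1}$. The twist $\J(g^{-1}V\tau^{-1})=g^{-1}*\J(V)$ is nonsingular. By the Claim, \eqref{hyp} holds modulo $t^{n+1}$ and $dw$ is nonsingular. Proposition \ref{tangent} then gives
\[
w=a+\sum b_\beta u_\beta+H,\qquad a\in\U,\quad b_\beta\in\C,\quad H\in\h((\hbar)).
\]
Replace $g$, $x_\beta$ and $\tau$ by $g(1+t^na)$, $x_\beta+b_\beta t^n$ and $\tau\exp(t^nH)$. The products $x_\alpha x_\beta$ do not change modulo $t^{n+1}$, so the induction continues.

In the limit, $V=gW(x)\tau$ with $\Sigma(x)$ admissible. Thus $\J(V)=g*\J(W(x))$. A further gauge transformation by $e^H$, with $H\in t\h[[t]]$, multiplies each $x_\beta$ by $e^{\beta(H)}$. The roots of $\Sigma(x)$ are linearly independent, so this makes $x$ reduced.

(iii) For a semi-classical twist $F=\sum F'\otimes F''$, put $v(F)=\sum F'S(F'')$, where $S$ is the antipode. Put $D(F)=v(F)v(F_{21})^{-1}$. Since $v(g*F)=g\,v(F)S(g)$, we have
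\[
D(g*F)=gD(F)g^{-1}.
\]
Take $F=\overline{\J(W(x))}$, with indeterminates indexed by an admissible set. The coefficient of $\prod x_\gamma^{m_\gamma}$ in $D(F)$ has weight $\sum m_\gamma\gamma$. Multiplication in $U(\g)$ sends $r$ to $H_{2\rho}$, where $2\rho$ is the sum of the positive roots. So by \eqref{first} the coefficient of $x_\gamma$ is $\kappa_\gamma E_\gamma$, with $\kappa_\gamma=(2\rho,\gamma)/(\gamma,\gamma)\ne0$. Let $N(x)$ be the operator by which $D(F)-1$ acts in the adjoint representation.

Suppose that reduced families $x\ne x'$ give equivalent twists. Then $N(x')g=gN(x)$ for an operator $g\equiv1$ modulo $t$. Let $m$ be the lowest order at which $x$ and $x'$ differ, and let $x^0$ be their common part of order less than $m$. If $b_\gamma$ denotes the coefficient of $t^m$ in $x_\gamma$, then
\[
N(x)\equiv N(x^0)+t^m\sum_\gamma\kappa_\gamma b_\gamma\ad E_\gamma\pmod{t^{m+1}},
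\]
and similarly for $x'$ with coefficients $b'_\gamma$. Choose $\beta$ with $b_\beta\ne b'_\beta$. Since both families are reduced, $\beta\notin\Sigma(x^0)$ and $\Sigma(x^0)\cup\{\beta\}$ is admissible.

A sum of two or more roots from a strongly orthogonal set, with repetitions allowed, is neither zero nor a root. Indeed, if it were a root, subtracting summands one at a time would give roots, ending with a sum of two. Apply this to $\Sigma(x^0)$ and to $\{\beta\}\cup-\Sigma(x^0)$. It follows that $N(x^0)H_\beta=0$, and that the image of $N(x^0)$ has no component in $\g_\beta$. Now compare the $\g_\beta$-components of $N(x')gH_\beta$ and $gN(x)H_\beta$ at order $t^m$. This gives $b'_\beta=b_\beta$, a contradiction.

The final assertion follows because every gauge transformation of $U(\g)[[t]]$ lifts to $\hat U[[t]]$.
\end{proof}

In particular, the $r$-matrices that occur at first order in $t$ in specializations are exactly the sums $\sum_{\beta\in\Sigma}a_\beta r_\beta$ over admissible sets $\Sigma$. Also, $\J(W_\beta(t))$ is nonsingular if and only if $\beta$ is quantum.

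\begin{example}
For $\mathfrak{sl}_N$, represent the root of the matrix unit $E_{ij}$ by an arc from $i$ to $j$. The admissible sets are the noncrossing partial matchings of $\{1,\dots,N\}$ with oriented arcs. For $\mathfrak{sl}_3$ there is at most one arc, so the first-order $r$-matrix is a multiple of a single $r_\beta$. The twist $\overline{\J}$ of \cite[Section 5]{Sa1}, which serves to embed a quotient of the Connes--Moscovici algebra, is not of this form. Hence the change of coproduct made there cannot be avoided.
\end{example}

\section{Noncoboundary twists in the $h$-adic case}

Theorem \ref{main} shows that the abelian twists $e^c$ of \cite{Re}, with $0\ne c\in t\Lambda^2\h$, have no quantum analogue over $\C(q)$. They do belong to $\U^{(2)}[[t]]$. We now show that such factors account for the whole difference between the two settings.

For $c\in t\Lambda^2\h[[\hbar,t]]$ write
\[
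c=\sum_{k\ge0}\hbar^kc_k(t),\qquad c(\beta)=(\beta\otimes\id)c,\qquad c(\alpha,\beta)=(\alpha\otimes\beta)c .
\]

\begin{theorem}\label{hadic}
Up to gauge equivalence, the twists of $U_h(\g)[[t]]$ are exactly the elements $W(x)*e^c$ such that $\Sigma(x)$ is admissible, $c\in t\Lambda^2\h[[\hbar,t]]$, and
\[
c_0(\beta)=0,\qquad c_1(\alpha,\beta)=0\qquad\text{for all }\alpha,\beta\in\Sigma(x).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: these twists are nonsingular.} For $H\in\h$ we have $WHW^{-1}=H-\sum_\beta\beta(H)\xi_\beta$, where $W=W(x)$. Hence
\begin{equation}\label{tildec}
W*e^c=e^{\tilde c}\J(W),\qquad
\tilde c=c-\sum_\beta\xi_\beta\wedge c(\beta)+\sum_{\alpha,\beta}c(\alpha,\beta)\,\xi_\alpha\otimes\xi_\beta .
\end{equation}
Under the stated conditions this is nonsingular, by Proposition \ref{chain}.

\emph{Step 2: every twist has the form $V*e^c$,} with $V\in1+t\,\U[\hbar^{-1}][[t]]$ and $c\in t\Lambda^2\h((\hbar))[[t]]$. It suffices to write each cocycle $z\in\U^{(2)}$ as $dw+c'$, with $w\in\hbar^{-1}\U$ and $c'\in\Lambda^2\h[[\hbar]]$.

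We have $z=da+\tilde\sigma+\hbar z'$, where $a\in\U$ and $\tilde\sigma$ is a sum of wedges lifting some $\sigma\in\Lambda^2\g$. Divide the cocycle equation by $\hbar$, specialize and antisymmetrize. This gives $\delta(\sigma)=0$, where $\delta$ is extended to an odd derivation of $\Lambda\g$.

Let $\iota$ be contraction with $\rho$, extended by zero on the root spaces. By \eqref{delta}, the derivation $\iota\delta+\delta\iota$ kills $\h$ and multiplies $E_\beta$ by $-|(\rho,\beta)|$. So the cohomology of $\delta$ is $\Lambda\h$, and $\sigma\in\Z$. By \eqref{first}, $z$ is congruent modulo $\hbar$ to some $dw+c'$, with $w\in\U+\sum\C u_\beta$ and $c'\in\Lambda^2\h$. The difference is $\hbar$ times a cocycle, and we iterate.

We shall also use the following fact: if $dw+c'$ is nonsingular with $c'\in\Lambda^2\h((\hbar))$, then $c'$ is nonsingular. Otherwise Proposition \ref{tangent}, applied after clearing the pole, would put the leading coefficient of $c'$ in $\delta(\g)$.

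\emph{Step 3: the induction.} Let $V*e^c$ be nonsingular. We run the induction of Theorem \ref{main}(ii) with $c$ fixed; note that $\tau*e^c=e^c$. In place of \eqref{hyp} we require that $c$ be nonsingular modulo $t^n$ and that the following \emph{defects} vanish modulo $t^n$:
\[
\begin{array}{lll}
\text{(A)}&x_\alpha x_\beta\ \text{ for incompatible pairs},&\text{of weight }\alpha+\beta;\\
\text{(B)}&x_\beta\,c_0(\beta),&\text{of weight }\beta;\\
\text{(C)}&x_\alpha x_\beta\,c_1(\alpha,\beta),&\text{of weight }\alpha+\beta .
\end{array}
\]
Modulo $t^{n+1}$, the defects depend only on $x$ and $c$ modulo $t^n$. Call a defect active if its order is exactly $n$. For an active defect of type (C) we have $\ord(x_\alpha x_\beta)<n$. Its roots are therefore compatible and distinct, and $\alpha+\beta\notin\Phi\cup\{0\}$.

By Proposition \ref{chain}, $\xi_\beta\equiv\hbar^{-1}x_\beta\eta_\beta$ modulo $t^n$, where $\eta_\beta$ is nonsingular with constant term $\hbar u_\beta$. Substitute this into \eqref{tildec} and use \eqref{polar}. The coefficient of $t^n$ in the nonsingular twist $(g^{-1}V\tau^{-1})*e^c$ then shows that
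\[
dw'+c^{(n)}+\hbar^{-1}p\quad\text{is nonsingular}
\]
for some $w'\in\U[\hbar^{-1}]$. Here $c^{(n)}$ is the coefficient of $t^n$ in $c$, and $p$ is nonsingular with one summand for each active defect. The corresponding summands of $\Alt\bar p$ are nonzero multiples of
\[
\text{(A)}\ \ \theta_{\alpha\beta},\qquad
\text{(B)}\ \ E_\beta\wedge H\ \text{ with }H\ne0,\ \beta(H)=0,\qquad
\text{(C)}\ \ E_\alpha\wedge E_\beta .
\]
None of these lies in $\Z$. This follows from Proposition \ref{pair} for (A), from \eqref{delta} for (B), and from the weight for (C). On the other hand, multiply the nonsingular expression above by $\hbar$. The fact at the end of Step 2 and Proposition \ref{tangent} then give $\Alt\bar p\in\Z$.

Suppose that active defects exist, and choose one whose weight $\mu$ has the greatest length. If $\mu=0$, all active defects are of type (A), and Proposition \ref{cancel} gives a contradiction. If $\mu\ne0$, a second active defect must have weight $\mu$. There are two cases.

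If both defects are of type (A) or (C), they belong to different pairs. As in Proposition \ref{cancel}, we obtain incompatible pairs $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ whose orders add up to at most $2n$. Both are active, and one has a weight longer than $\mu$.

Otherwise, one defect is $x_\mu c_0(\mu)$ and the other is of type (A), with $\alpha+\beta=\mu$. Since $c_0(\mu)=c_0(\alpha)+c_0(\beta)$, we may assume $\ord c_0(\beta)\le\ord c_0(\mu)$. The pair $\{\mu,\alpha\}$ is incompatible, and
\[
\ord(x_\mu x_\alpha)+\ord(x_\beta c_0(\beta))\le2n .
\]
So both of these defects are active. Their weights are $\mu\pm\alpha$, and one of them is longer than $\mu$.

Both cases contradict the choice of $\mu$, so no defect is active. Then $dw+c^{(n)}$ is nonsingular, where $w$ is defined as in Theorem \ref{main}(ii). Hence $c^{(n)}$ and $dw$ are nonsingular, and $g$, $x$, $\tau$ are corrected as before. In the limit $c$ is nonsingular, all defects vanish, and $V*e^c=g*(W(x)*e^c)$.
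\end{proof}

Thus the $r$-matrices arising at first order from $h$-adic twists are the sums $\sum_{\beta\in\Sigma}a_\beta r_\beta+c$, where $\Sigma$ is admissible and $c$ is a bivector on the subspace of $\h$ annihilated by $\Sigma$.

\end{document}
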